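\documentclass[oneside,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\Rep}{\mathcal{R}_K}
\newcommand{\Aadd}{\overline{A}^{+}}
\newcommand{\ti}{\widetilde{\imath}}
\newcommand{\tk}{\widetilde{k}}

\title{Reduction of {\O}ystein polynomials by digit expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the reduction theorem for {\O}ystein polynomials of Gu\`ardia, Jones, Keating, Pauli, Roberts, and Roe.
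It rests on reading the minimal polynomial of a generator $\beta$ off the digit expansion of the single element $-\nu(\beta)^e$.
\end{abstract}

\maketitle

\section{Introduction}

A finite extension $L/K$ of $p$-adic fields has infinitely many defining polynomials.
To single one out, one perturbs a generator of $L$ so as to simplify its minimal polynomial one $p$-adic digit at a time.
This requires knowing which digits a perturbation leaves fixed, and how it changes the next one.

For Eisenstein polynomials the answer is due to Krasner \cite{Kr} and Monge \cite[Section~2]{Mo}; see also \cite[Proposition~5.5]{PS}.
Gu\`ardia, Jones, Keating, Pauli, Roberts, and Roe extended it to $\nu$-{\O}ystein polynomials, and so to arbitrary inertia degree.
Their result \cite[Theorem~6.9]{GJK} is the main theorem behind the algorithm \texttt{polredpadic}.
We prove it in full as Theorem~\ref{theo red}.
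We do not revisit the selection rules or the running time of the algorithm.

Let $\varphi$ and $\psi$ be the minimal polynomials of a generator $\alpha$ and of its perturbation $\beta$.
The proof in \cite{GJK} has three parts.
The shape of $\psi$ is taken from a result of Ford, Pauli, and Roblot \cite[Proposition~4.5]{FPR}.
The Hasse-Herbrand function is brought in by comparing ramification polygons over $K$ and over the maximal unramified subextension, and then using the Eisenstein case and transitivity.
Finally $\varphi(\beta)-\psi(\beta)$ is expanded as a triple sum of differences of digits, which is analyzed separately for slope zero and for positive slopes.

We construct $\psi$ instead: \emph{its digits are the digits of $-\nu(\beta)^e$} in a number system for $\OL$ attached to $\beta$.
In the same system, $\varphi(\beta)-\nu(\beta)^e$ has the digits of $\varphi$.
The theorem is then an instance of the fact that two numbers share their digits up to the valuation of their difference.
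This one observation replaces both the appeal to \cite{FPR} and the analysis of the triple sum.
The remaining part follows from Gauss's lemma, with no Newton polygons, no intermediate field, and no use of the Eisenstein case.
Beyond the definitions, we assume only Gauss's lemma, the completeness of $L$, and that $[L:K]$ is the product of the ramification index and the inertia degree.

The ingredients are classical.
The idea of measuring the change by $\varphi(\beta)$ is Krasner's, and it is used in \cite{Mo,PS,GJK} as well.
Digit expansions with respect to arbitrary elements of valuation $0,1,2,\dots$ are standard \cite[I\,\S5]{FV}, and expanding the $e$th power of a uniformizer is a familiar way to produce an Eisenstein equation.
Factoring a polynomial over its roots to reach the Hasse-Herbrand function is also well known; compare \cite[IV\,\S3]{Se} and \cite[Section~6.1]{AS}.

Section~\ref{sec notation} fixes notation and defines the digits of a polynomial.
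Section~\ref{sec oystein} obtains minimal polynomials from digit expansions, and Section~\ref{sec ram} computes the content of the rescaled ramification polynomial.
The theorem is stated and proved in Section~\ref{sec reduction}, and Section~\ref{sec examples} gives two examples.

\section{Setup and notation}\label{sec notation}

Throughout, $K$ is a finite extension of $\Q_p$ with ring of integers $\OK$, uniformizer $\pi_K$, and residue field $\kappa$.
We fix a set $\Rep\subseteq\OK$ of representatives of $\kappa$ containing $0$.
A finite extension $L$ of $K$ has ring of integers $\OL$ and residue field $\lambda$, and a bar denotes reduction.
Its valuation $v_L$, normalized by $v_L(L^\times)=\Z$, is extended to a separable closure $K^{\mathrm{sep}}\supseteq L$.
For a polynomial $g$ over $K^{\mathrm{sep}}$, let $v_L(g)$ be the least valuation of a coefficient.
Gauss's lemma says that $v_L(g_1g_2)=v_L(g_1)+v_L(g_2)$.

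Fix an integer $e\ge1$ and a monic $\nu\in\OK[x]$ of degree $f$ with $\overline\nu$ irreducible, and put $n=ef$.

\subsection*{Digits}
A \emph{digit} is a polynomial of degree less than $f$ with coefficients in $\Rep$.
For $N=i+ek$ with $0\le i<e$ and $k\ge0$, put
\[
\omega_N=\pi_K^k\,\nu^i\in\OK[x].
\]
The polynomials $x^j\nu^i$ with $0\le j<f$ and $0\le i<e$ are monic of degrees $0,\dots,n-1$, so they form an $\OK$-basis of the polynomials of degree less than $n$.
Expanding coordinates $\pi_K$-adically, we see that the formula
\begin{equation}\label{eq digits}
g=\nu^e+\sum_{N\ge0}g_{[N]}\,\omega_N
\end{equation}
is a bijection between monic $g\in\OK[x]$ of degree $n$ and sequences of digits $g_{[0]},g_{[1]},\dots$.
We call these the \emph{digits of $g$}.
As in \cite{GJK}, their coefficients are written $g^*_{i,j,k}\in\Rep$, so that
\[
g_{[i+ek]}=\sum_{j=0}^{f-1}g^*_{i,j,k}\,x^j .
\]

\section{{\O}ystein polynomials}\label{sec oystein}

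In terms of digits, \cite[Definition~3.1]{GJK} reads as follows.

\begin{definition}
A monic $\varphi\in\OK[x]$ of degree $n$ is \emph{$\nu$-{\O}ystein} if its first nonzero digit is $\varphi_{[e]}$.
\end{definition}

From now on $\varphi$ is $\nu$-{\O}ystein, $\alpha$ is a root of $\varphi$, and
\[
L=K(\alpha),\qquad \pi=\nu(\alpha),\qquad \eta=\pi_K/\pi^e .
\]
By \eqref{eq digits} we can write $\varphi=\nu^e+\pi_Ku$, where $u\in\OK[x]$ is congruent to $\varphi_{[e]}$ modulo $(\pi_K,\nu)$.
The next lemma is the usual argument for the criteria of Sch\"onemann and Eisenstein.

\begin{lemma}\label{lem ef}
The extension $L/K$ has ramification index $e$ and inertia degree $f$, and $v_L(\pi)=1$.
\end{lemma}

\begin{proof}
We have $\pi^e=-\pi_Ku(\alpha)$.
So $\overline\alpha$ is a root of $\overline\nu$ and has degree $f$ over $\kappa$.
Hence $\overline{u(\alpha)}=\overline{\varphi_{[e]}(\alpha)}\ne0$ and $v_L(\pi_K)=e\,v_L(\pi)$.
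Thus the inertia degree is at least $f$ and the ramification index is $e\,v_L(\pi)\ge e$.
Their product is $[L:K]\le ef$, so both bounds are equalities.
\end{proof}

\subsection*{Minimal polynomials as expansions}
Let $\beta\in\OL$ be any element with $v_L(\nu(\beta))=1$.
Then $v_L(\omega_N(\beta))=N$ for all $N$.
Also $\overline\beta$ is a root of $\overline\nu$ and $[\lambda:\kappa]=f$, so $c\mapsto\overline{c(\beta)}$ is a bijection from the digits to $\lambda$.
These two facts give a number system for $\OL$.

\begin{lemma}\label{lem digits}
Each $y\in\OL$ equals $\sum_{N\ge0}c_N(\beta)\,\omega_N(\beta)$ for unique digits $c_N$, called its \emph{$\beta$-digits}.
If $y'\equiv y\pmod{\pi^M}$ has $\beta$-digits $c'_N$, then $c_N=c'_N$ for $N<M$, and
\[
c_M(\beta)-c'_M(\beta)\equiv\frac{y-y'}{\omega_M(\beta)}\pmod\pi .
\]
\end{lemma}

\begin{proof}
A remainder in $\pi^N\OL$ can be moved into $\pi^{N+1}\OL$ by subtracting $c_N(\beta)\omega_N(\beta)$ for a suitable digit $c_N$.
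This gives existence.
If expansions of $y$ and $y'$ agree before place $N$, then $(y-y')/\omega_N(\beta)\equiv c_N(\beta)-c'_N(\beta)\pmod\pi$.
For $N<M$ the left side is $0$ modulo $\pi$, so they agree at place $N$ too.
By induction we reach $N=M$, which is the stated congruence.
Taking $y'=y$ gives uniqueness.
\end{proof}

\begin{proposition}\label{prop minpoly}
We have $\OL=\OK[\beta]$.
The minimal polynomial of $\beta$ over $K$ is $\nu$-{\O}ystein of degree $n$, and its digits are the $\beta$-digits of $-\nu(\beta)^e$.
\end{proposition}

\begin{proof}
Every series $\sum c_N\omega_N$ with digits $c_N$ sums to a polynomial over $\OK$ of degree less than $n$.
So $\OL=\OK[\beta]$ by Lemma~\ref{lem digits}, and $\beta$ has degree $n$.
If the $c_N$ are the $\beta$-digits of $-\nu(\beta)^e$, then $\nu^e+\sum c_N\omega_N$ is monic of degree $n$ and vanishes at $\beta$, so it is the minimal polynomial.
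Its first nonzero digit is $c_e$, because $-\nu(\beta)^e$ has valuation $e$.
\end{proof}

\section{Ramification polynomials}\label{sec ram}

The \emph{$\nu$-ramification polynomial} of $\varphi$ is $\rho(x)=\pi^{-e}\varphi(\alpha+\pi x)$.
To describe its rescalings, we recall the definition of the Hasse-Herbrand function; see \cite[IV\,\S3]{Se} for Galois extensions and the appendix of \cite{De} in general.
Let $\sigma$ range over the $K$-embeddings of $L$ in $K^{\mathrm{sep}}$, and put $i_\sigma=\min_{y\in\OL}v_L(\sigma y-y)$.
Then
\begin{equation}\label{eq herbrand}
\Phi_{L/K}(m)=\frac1e\int_0^m\#\{\sigma:i_\sigma\ge t+1\}\,dt .
\end{equation}
Since $\OL=\OK[\alpha]$ by Proposition~\ref{prop minpoly}, we have $i_\sigma=v_L(\sigma\alpha-\alpha)$.

\begin{lemma}\label{lem content}
For every integer $m\ge0$ we have $v_L(\rho(\pi^mx))=e\Phi_{L/K}(m)$.
\end{lemma}

\begin{proof}
From $\varphi=\nu^e+\pi_Ku$ and $\eta\,u(\alpha)=-1$ we get
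\begin{equation}\label{eq rho}
\rho(x)=\Bigl(\frac{\nu(\alpha+\pi x)}{\pi}\Bigr)^{e}+\eta\,u(\alpha+\pi x)\equiv\bigl(1+\nu'(\alpha)x\bigr)^e-1\pmod\pi .
\end{equation}
As $\overline\nu$ is separable, $\nu'(\alpha)$ is a unit, so $v_L(\rho)=0$.
Now apply Gauss's lemma to $\pi^e\rho(\pi^mx)=\prod_\sigma(\pi^{m+1}x+\alpha-\sigma\alpha)$, and subtract the case $m=0$:
\[
v_L(\rho(\pi^mx))=\sum_\sigma\bigl(\min\{i_\sigma,m+1\}-\min\{i_\sigma,1\}\bigr).
\]
The summand is the length of $\{t\in[0,m]:i_\sigma\ge t+1\}$, so the sum is the integral in \eqref{eq herbrand}.
\end{proof}

In particular $e\Phi_{L/K}(m)$ is an integer, and
\[
A^+_m(x)=\pi^{-e\Phi_{L/K}(m)}\rho(\pi^mx)
\]
lies in $\OL[x]$.
Its reduction $\Aadd_m$ is the \emph{additive residual polynomial} of \cite[Definition~6.5]{GJK}.

\section{Reduction}\label{sec reduction}

We can now compare the minimal polynomials of $\alpha$ and of a perturbation of $\alpha$.

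\begin{theorem}[{\cite[Theorem~6.9]{GJK}}]\label{theo red}
Let $\varphi\in\OK[x]$ be $\nu$-{\O}ystein of degree $ef$ with root $\alpha$, and put $L=K(\alpha)$ and $\eta=\pi_K/\nu(\alpha)^e$.
Let $m\ge0$ be an integer, let $\gamma\in\OL$, and suppose that
\[
\beta=\alpha+\gamma\,\nu(\alpha)^{m+1}
\]
satisfies $v_L(\nu(\beta))=1$.
Then the minimal polynomial $\psi$ of $\beta$ over $K$ is $\nu$-{\O}ystein of degree $ef$, and the following hold.
\begin{enumerate}
\item If $i+ek<e(\Phi_{L/K}(m)+1)$, then $\varphi^*_{i,j,k}=\psi^*_{i,j,k}$ for all $j$.
\item Write $e(\Phi_{L/K}(m)+1)=\ti+e\tk$ with integers $\tk$ and $0\le\ti<e$. Then
\[
\sum_{j=0}^{f-1}\Bigl(\overline{\varphi^*_{\ti,j,\tk}}-\overline{\psi^*_{\ti,j,\tk}}\Bigr)\overline\alpha^{\,j}
=\overline\eta^{\,-\tk}\,\Aadd_m(\overline\gamma).
\]
\end{enumerate}
\end{theorem}

In \cite{GJK} the elements $\gamma$ and $\eta$ are written as polynomials in $\alpha$, and $\gamma$ is assumed to be a unit.
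The exponent $-\tk$ is printed there as $-k$.

\begin{proof}
Put $M=\ti+e\tk$.
By Proposition~\ref{prop minpoly}, $\psi$ is $\nu$-{\O}ystein of degree $ef$, and $-\nu(\beta)^e$ has $\beta$-digits $\psi_{[N]}$.
By \eqref{eq digits}, $\varphi(\beta)-\nu(\beta)^e$ has $\beta$-digits $\varphi_{[N]}$.
These two elements differ by
\[
\varphi(\beta)=\pi^e\rho(\pi^m\gamma)=\pi^MA_m^+(\gamma),
\]
which lies in $\pi^M\OL$ by Lemma~\ref{lem content}.
So Lemma~\ref{lem digits} gives (1), together with
\[
\varphi_{[M]}(\beta)-\psi_{[M]}(\beta)\equiv\frac{\pi^MA_m^+(\gamma)}{\omega_M(\beta)}
=\eta^{-\tk}\Bigl(\frac{\pi}{\nu(\beta)}\Bigr)^{\ti}A_m^+(\gamma)\pmod\pi .
\]
The middle factor is $1$ modulo $\pi$, since $\nu(\beta)\equiv\pi\pmod{\pi^2}$ if $m>0$, and $\ti=0$ if $m=0$.
As $\overline\beta=\overline\alpha$, this is (2).
\end{proof}

\section{Examples}\label{sec examples}

In both examples $K=\Q_p$, $\pi_K=p$, and $\Rep=\{0,\dots,p-1\}$.

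\begin{example}
Let $p=2$, $\nu=x^2+x+1$, $\varphi=\nu^2+2\nu+2$, and $m=1$.
Then $\pi^2=-2(\pi+1)$, so $\overline\eta=1$.
With $\delta=\nu(\alpha+\pi^2x)-\pi=(2\alpha+1)\pi^2x+\pi^4x^2$ we find
\[
\varphi(\alpha+\pi^2x)=\delta^2-\pi^2\delta\equiv\pi^4(x^2+x)\pmod{\pi^5}.
\]
Hence $\ti+e\tk=4$ and $\Aadd_1=x^2+x$.
Since $\Aadd_1(\overline\alpha)=1$, passing to $\beta=\alpha+\alpha\pi^2$ keeps the digits before place $4$ and changes the digit at place $4$ from $0$ to $1$.
That is, $\psi=\nu^2+2\nu+6+\sum_{N\ge5}\psi_{[N]}\omega_N$.
\end{example}

The second example shows that the substitutions of Theorem~\ref{theo red}, which preserve $\overline\alpha$, need not reach every $\nu$-{\O}ystein polynomial defining $L$.

\begin{example}
Let $p=3$, $\nu=x^2+2x+2$, and $\varphi=\nu^8+3x$, so that $\lambda=\F_9$ and $\varphi_{[8]}=x$.
Substitutions with $m>0$ keep this digit, by part (1) of the theorem.
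For $m=0$, the condition $v_L(\nu(\beta))=1$ says that $1+\nu'(\alpha)\gamma$ is a unit.
Then $\Aadd_0(\overline\gamma)=0$ by \eqref{eq rho}, and the digit is kept by part (2).
The same reasoning applies after each substitution, so no sequence of them changes this digit.
However, $\varphi(-2-x)=\nu^8-3(x+2)$ is $\nu$-{\O}ystein, defines the same field, and has digit $2x+1$ at place $8$.
Thus \cite[Lemma~6.11]{GJK}, which is not used above, must also allow a change of generator that moves $\overline\alpha$ to another root of $\overline\nu$.
\end{example}

\begin{thebibliography}{GJK$^+$26}

\bibitem[AS02]{AS}
A.~Abbes and T.~Saito, \emph{Ramification of local fields with imperfect residue fields}, Amer. J. Math. \textbf{124} (2002), 879--920.

\bibitem[Del84]{De}
P.~Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, pp.~119--157.

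\bibitem[FPR02]{FPR}
D.~Ford, S.~Pauli, and X.-F. Roblot, \emph{A fast algorithm for polynomial factorization over $\Q_p$}, J. Th\'eor. Nombres Bordeaux \textbf{14} (2002), 151--169.

\bibitem[FV02]{FV}
I.~B. Fesenko and S.~V. Vostokov, \emph{Local fields and their extensions}, second ed., Translations of Mathematical Monographs, vol.~121, American Mathematical Society, 2002.

\bibitem[GJK$^+$26]{GJK}
J.~Gu\`ardia i R\'ubies, J.~W. Jones, K.~Keating, S.~Pauli, D.~P. Roberts, and D.~Roe, \emph{Distinguished defining polynomials for extensions of $p$-adic fields}, arXiv:2606.01453, 2026. Numbering refers to the arXiv version.

\bibitem[Kra37]{Kr}
M.~Krasner, \emph{Sur la primitivit\'e des corps $\mathfrak{P}$-adiques}, Mathematica (Cluj) \textbf{13} (1937), 72--191.

\bibitem[Mon14]{Mo}
M.~Monge, \emph{A family of Eisenstein polynomials generating totally ramified extensions, identification of extensions and construction of class fields}, Int. J. Number Theory \textbf{10} (2014), 1699--1727; arXiv:1109.4617.

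\bibitem[PS17]{PS}
S.~Pauli and B.~Sinclair, \emph{Enumerating extensions of $(\pi)$-adic fields with given invariants}, Int. J. Number Theory \textbf{13} (2017), 2007--2038; arXiv:1504.06671.

\bibitem[Ser79]{Se}
J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics, vol.~67, Springer, 1979.

\end{thebibliography}

\end{document}
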